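\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
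\newcommand{\bv}{\mathbf{v}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Wr}{\operatorname{Wr}}

\title{Polynomial-Size Hitting Sets for Sums of\\ Affine Orbits of Sparse Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider black-box identity testing for sums $\sum_{i=1}^k f_i(A_i\bx+\bb_i)$, where each $f_i$ has $n$ variables and at most $s$ monomials, and the invertible matrices $A_i$ and the vectors $\bb_i$ are unknown. For $k=1$, Medini and Shpilka (CCC 2021) gave a hitting set of quasipolynomial size. Bl\"aser, Dutta, Dutta, and Jindal (2026) asked for an efficient test when $k=2$, both matrices are the identity, and the degree is exponential.

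We construct an explicit hitting set of size $(2ns)^{O(k4^k)}$ in characteristic zero. The size is polynomial for every constant $k$ and does not depend on the degree. This answers their question and gives a polynomial-size interpolating set for the affine orbits of sparse polynomials. As applications, we verify an affine equivalence $f(A\bx+\bb)\equiv g(\bx)$ over $\Q$ in polynomial bit complexity with exponents in binary, and we derandomize black-box shift equivalence testing for these orbits.
\end{abstract}

\section{Introduction}

How hard is it to test an identity between polynomials that are sparse in different coordinates? The basic example is
\[
        f(A\bx+\bb)\equiv g(\bx),
\]
where $f$ and $g$ have few monomials and $A$ is invertible. Polynomial identity testing (PIT) is easy for either side in its own coordinates. Written in the coordinates of the other side, however, a single monomial can have exponentially many terms.

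Bl\"aser, Dutta, Dutta, and Jindal \cite{BDDJ26} recently treated the case $A=I$. Given explicit sparse $f,g$ of degree at most $d$, they find a shift $\bb$, or verify a given one, in deterministic time polynomial in the input length, and hence in $\log d$. Their algorithms read the monomials of $f$ and $g$. They left open whether the same complexity is possible with only evaluation access to $f(\bx+\ba)-g(\bx+\bb)$.

General affine maps were studied by Medini and Shpilka \cite{MS21}. The polynomials $f(A\bx+\bb)$ with $f$ sparse form the \emph{affine orbit} of the sparse polynomials, and this orbit is dense in the class of depth-three circuits. Medini and Shpilka constructed a hitting set of quasipolynomial size for it. Their theorem covers one member of the orbit and not the difference of two, so it does not give an interpolating set.

Both settings belong to one family. Let $\K$ be a field of characteristic zero. A \emph{coordinate system} is a tuple $\bl=(\ell_1,\ldots,\ell_n)$ of affine forms in $\bx=(x_1,\ldots,x_n)$ whose linear parts are linearly independent. Let $\cC(n,s,k)$ be the set of polynomials
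\begin{equation}\label{eq:class}
        F=f_1(\bl^{(1)})+\cdots+f_k(\bl^{(k)}),
\end{equation}
where each $\bl^{(i)}$ is a coordinate system and each $f_i\in\K[\bx]$ has at most $s$ monomials. There is no restriction on the degree. These are depth-three circuits with unbounded top fan-in: the product gates split into $k$ groups, and the distinct forms within each group are independent. A \emph{hitting set} for a class is a set of points on which no nonzero member vanishes.

\begin{problem}\label{prob:main}
For constant $k$, does $\cC(n,s,k)$ have an explicit hitting set of size polynomial in $n$, $s$, and the logarithm of the degree?
\end{problem}

We show that it does. The sparsity argument of \cite{BDDJ26} cannot be used for this. It shows that if $f(\bx+\bb)$ is sparse, then each monomial of $f$ stays sparse under the shift, and this is false for affine maps. With $L=x_3+\cdots+x_n$, the map $(x_1,x_2)\mapsto(x_1+L,x_2-L)$ fixes $(x_1+x_2)^d$, yet it turns $x_1^d$ into $\binom{n+d-2}{d}$ terms. We measure dimensions of spaces of derivatives instead.

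\subsection{Our results}

\begin{theorem}[Main theorem]\label{thm:main}
Given $n,s,k\ge1$, one can compute in time $(2ns)^{O(k4^k)}$ a set $\cH(n,s,k)\subseteq\Q^n$ that is a hitting set for $\cC(n,s,k)$ over every field of characteristic zero. The size of the set and the bit-size of its points obey the same bound.
\end{theorem}

The polynomial bound is new already for $k=1$. For $k\ge2$, the only earlier bound we know is the subexponential one for general constant-depth circuits \cite{LST21,AF22}. The case $k=2$ gives the following.

\begin{corollary}\label{cor:two}
The set $\cH(n,s,2)$ has size $\poly(n,s)$. Two members of $\cC(n,s,1)$ that agree on it are equal, so it is an interpolating set for the affine orbit of the $s$-sparse polynomials. In particular, $\poly(n,s)$ nonadaptive queries decide whether $f(\bx+\ba)-g(\bx+\bb)$ is zero, for unknown $\ba,\bb$ and unknown $s$-sparse $f,g$ of any degree.
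\end{corollary}

The last sentence settles the black-box problem of \cite{BDDJ26}.

\begin{remark}\label{rem:depth3}
For unbounded $k$, the classes $\cC(n,s,k)$ exhaust all depth-three circuits. Given $C=\sum_{j=1}^s\prod_{m=1}^d L_{jm}(\bx)$, introduce new variables $y_{jm}$ and put $C_\varepsilon=\sum_j\prod_m(L_{jm}+\varepsilon y_{jm})$. For $\varepsilon\ne0$, this is an affine image of an $s$-sparse polynomial. By interpolation, $C=C_0$ is a linear combination of $C_1,\ldots,C_{d+1}$. Thus $C\in\cC(n+sd,s,d+1)$, and Theorem~\ref{thm:main} derandomizes every fixed level of this hierarchy.
\end{remark}

The main ingredient is a structural bound, which needs some notation. For a polynomial $T$, let $h_T(a)$ be the dimension of the span of its partial derivatives of order at most $a$, including $T$ itself. We write $h_T(\infty)$ when all orders are allowed. For $G\ne0$ and $\bp\in\K^n$, let $G^{\tp}$ be the highest nonzero homogeneous part of $G$, and let $\low_{\bp}(G)$ be the lowest nonzero homogeneous part of $G(\bp+\by)$. The \emph{initial form} of $G$ at $\bp$ is
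\[
        \inn_{\bp}(G):=\low_{\bp}(G^{\tp}).
\]
A point is \emph{regular} for a coordinate system if none of the $n$ linear parts vanishes there. Finally, put
\[
        R_j:=\bigl((n+1)s\bigr)^{(4^j-1)/3},
        \qquad\text{so that}\qquad
        R_0=1,\quad R_{j+1}=(n+1)\,s\,R_j^4 .
\]

\begin{theorem}[Structural derivative bound]\label{thm:structural}
Let $F\ne0$ be as in \eqref{eq:class}, and let $\bp$ be regular for all $k$ coordinate systems. Then, for some $m<k$, there are nonzero polynomials $T_0=\inn_{\bp}(F),T_1,\ldots,T_m$ and differential operators $Q_1,\ldots,Q_m$ with constant coefficients such that
\[
        T_j=Q_jT_{j-1},\qquad h_{T_{j-1}}(\ord Q_j)\le R_k\quad(1\le j\le m),
        \qquad\text{and}\qquad h_{T_m}(\infty)\le R_k .
\]
\end{theorem}

The operators $Q_j$ may have large order. What matters is that $T_{j-1}$ has few independent derivatives up to that order.

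We give two applications to equivalence testing. The first extends the shift verifier of \cite{BDDJ26} to all invertible affine maps.

\begin{theorem}[Verifying an affine equivalence]\label{thm:verify}
Let $f,g\in\Q[\bx]$ be given as lists of terms, with coefficients and exponents in binary, and let $A\in\mathrm{GL}_n(\Q)$ and $\bb\in\Q^n$ be given. One can decide whether $f(A\bx+\bb)\equiv g(\bx)$ deterministically, with a number of bit operations polynomial in the input length.
\end{theorem}

The second derandomizes the algorithm of Dvir, Oliveira, and Shpilka \cite{DOS14} for shift equivalence testing (SET). The inputs need only be sparse in some unknown coordinates.

\begin{theorem}[Black-box SET]\label{thm:set}
Fix $k$. Given evaluation access to $F,G\in\cC(n,s,k)$ of degree at most $d$, one can deterministically compute the set of all $\ba\in\K^n$ with $F(\bx+\ba)\equiv G(\bx)$, which is empty or an affine subspace, using $\poly(n,s,d)$ queries and arithmetic operations.
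\end{theorem}

\subsection{Proof Overview}

We use a recent theorem of Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri, and Sinhababu \cite{BLMSSS26}. It gives an explicit curve $\Gamma$ of degree $O(nR^2)$ on which no nonzero $T$ with $h_T(\infty)\le R$ vanishes. It does not apply to our class directly, since already $x_1\cdots x_n$ has $2^n$ independent derivatives.

\paragraph{One summand.}
The Euler operators $E_m=\ell_m\,\partial/\partial\ell_m$ multiply each monomial in $\bl$ by a scalar. Starting from $f(\bl)$, they generate a space of dimension at most $s$. At a regular point, they act on the initial form $T$ like $n$ independent partial derivatives. Hence $h_T(\infty)\le s$, and the curve hits $T$.

\paragraph{The obstacle for two summands.}
Two summands can agree to high order, and then the initial form of their difference is not determined by their own initial forms. One would like to remove the first summand by a polynomial of some degree $a$ in its Euler operators. This has two costs. The sparsity of the second summand may grow by a factor $n^{\Theta(a)}$. The test must also simulate a derivative of order $a$ in unknown directions, and the standard simulation again costs $n^{\Theta(a)}$. The order $a$ can be as large as $s$.

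\paragraph{Choosing the order.}
Let $a$ be the \emph{first} order at which $h_T(a)>s$. By dimension counting, some operator of order at most $a$ removes the first summand and induces a nonzero derivative $T'$ of $T$. By minimality, $h_T(a)\le(n+1)s$. This inequality controls both costs, whatever the value of $a$.

For the simulation, take a point where $T'$ does not vanish. There the lowest part of $T$ has degree at most $a$, so it has at most $h_T(a)$ independent derivatives. One more copy of the curve therefore suffices.

For the second summand, note that each exponent has moved by at most $a$ steps. On a set $V$ of coordinates, the exponents now show at most $s\binom{|V|+a}{a}^2$ patterns. A covering lemma shows that all derivatives of $T'$ are spanned by at most $h_T(a)$ families, each of which varies only in a set $V$ with $\binom{|V|+a}{a}\le h_T(a)$. So the second summand behaves as if its sparsity were $s\,h_T(a)^3$. The argument can then be repeated for further summands.

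\paragraph{Removing the degree.}
We obtain a generator with $2k+2$ variables. Composed with it, $F$ is a short sum of products of powers of low-degree polynomials. A $2$-adic form of Rolle's theorem gives a grid that hits such sums for all exponents at once.

\subsection{Related work}

\paragraph{Hitting sets for orbits.}
Besides the result above, Medini and Shpilka \cite{MS21} gave polynomial-size interpolating sets for the orbits of two particular families, the continuant and the sum-product polynomials. Saha and Thankey \cite{ST21} obtained quasipolynomial hitting sets for the orbits of several classes, including commutative read-once oblivious algebraic branching programs (ROABPs) of low individual degree. Bhargava and Ghosh \cite{BG21} improved the bounds for ROABPs. These works cover positive characteristic as well, in some cases only when it is large.

\paragraph{Sums of few structured polynomials.}
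Depth-three circuits of constant top fan-in have polynomial-size hitting sets \cite{SS12}; our top fan-in is $ks$. Gurjar, Korwar, Saxena, and Thierauf \cite{GKST17} gave quasipolynomial hitting sets for sums of constantly many ROABPs in different variable orders. We borrow their plan of annihilating one summand at a time. Their operators extract coefficients, and they rely on all summands being written in the same variables.

\paragraph{Derivatives and Wronskians.}
Forbes \cite{For15} analyzed sparse polynomials through their lowest terms after a translation. Cone-closed bases were introduced in \cite{FGS18} and are combined with Euler operators in \cite{BDDJ26}. Our covering lemma uses the recursion behind the Sauer--Shelah lemma \cite{Sau72}, in the spirit of Macaulay's bounds on Hilbert functions. The chain of Wronskians that removes the degree follows the argument of Koiran, Portier, and Tavenas \cite{KPT15} over the reals. The gap argument in Theorem~\ref{thm:verify} is of the type introduced by Brownawell and Masser \cite{BM86}.

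\paragraph{Polynomial equivalence.}
Deciding whether an equivalence \emph{exists} is at least as hard as graph isomorphism, even for cubic forms \cite{AS06}. Deciding whether a polynomial is equivalent to some sparse polynomial is NP-hard \cite{BDSS24}. Theorem~\ref{thm:verify} concerns checking a given map.

\section{Preliminaries}

\paragraph{Notation.}
\begin{enumerate}
\item \textbf{Exponents.} For $\be\in\N^n$, put $|\be|=e_1+\cdots+e_n$. For $\cS\subseteq\N^n$, let $\cS_{\le a}=\{\be\in\cS:|\be|\le a\}$. For $V\subseteq[n]$, let $\N^V$ be the set of vectors supported in $V$.
\item \textbf{Cone-closed sets.} A set $\cS\subseteq\N^n$ is \emph{cone-closed} if it contains every vector of $\N^n$ that is coordinatewise at most one of its elements.
\item \textbf{Operators.} A \emph{constant derivation} is a $\K$-linear combination of $\partial_{x_1},\ldots,\partial_{x_n}$. An \emph{affine vector field} is a combination whose coefficients have degree at most one. For commuting operators $\bD=(D_1,\ldots,D_n)$ and $P\in\K[\xi_1,\ldots,\xi_n]$, the operator $P(\bD)$ is obtained by substitution.
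\item \textbf{Degree.} Degree means total degree, and $\deg 0=-\infty$.
\end{enumerate}

\begin{lemma}[Growth of derivative spaces]\label{lem:growth}
Let $T\ne0$.
\begin{enumerate}
\item[(i)] $h_T(a+a')\le h_T(a)h_T(a')$. In particular, $h_T(a+1)\le(n+1)h_T(a)$.
\item[(ii)] $h_{QT}(a)\le h_T(a)$ for every operator $Q$ with constant coefficients.
\item[(iii)] If $U=\low_{\bp}(T)$ has degree $\mu$, then $h_U(\infty)\le h_T(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the ideal of all $P$ with $P(\partial)T=0$. Then $h_T(a)$ is the dimension of the image of the polynomials of degree at most $a$ in the commutative algebra $\K[\bm\xi]/J$. The image for $a+a'$ is spanned by products from the images for $a$ and $a'$, which gives (i). The ideal $J$ also annihilates $QT$, which gives (ii).

For (iii), choose monomials $\bm\xi^{\be}$ with $|\be|\le\mu$ such that the $\partial^{\be}U$ form a basis of the derivatives of $U$. Let $P$ be a nonzero combination of these monomials. The part of degree $\mu-\deg P$ of $(P(\partial)T)(\bp+\by)$ is $P^{\tp}(\partial)U$, which is nonzero. So the corresponding derivatives of $T$ are independent.
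\end{proof}

\begin{lemma}[Cone-closed basis of derivatives]\label{lem:basis}
Let $T\ne0$, and let $\bD$ be a basis of the constant derivations. There is a cone-closed set $\cS$ such that, for every $a$, the polynomials $\bD^{\be}T$ with $\be\in\cS_{\le a}$ form a basis of the span of the derivatives of $T$ of order at most $a$. In particular, $|\cS_{\le a}|=h_T(a)$.
\end{lemma}

\begin{proof}
Take the exponents of the standard monomials of the ideal $\{P:P(\bD)T=0\}$ in the graded lexicographic order. Divisors of standard monomials are standard, standard monomials are independent modulo the ideal, and reduction in a graded order does not raise the degree.
\end{proof}

\begin{theorem}[{\cite{BLMSSS26}}]\label{thm:curve}
Let $R\ge1$ and $B=nR^2+R$. Let $\Gamma_R(t)\in\Q[t]^n$ have as its $i$th coordinate the Taylor series of $\log(1+it)$ truncated after degree $B$. If $T\in\K[\bx]$ is nonzero and $h_T(\infty)\le R$, then $T(\Gamma_R(t))\ne0$.
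\end{theorem}

\noindent For completeness, Appendix~\ref{app} recalls the proof.

\section{Structural Derivative Bounds}

This section proves Theorem~\ref{thm:structural}. We begin with the combinatorial step. It says that a cone-closed set with few elements of low degree is covered by few coordinate cones of small dimension.

\subsection{Covering a cone-closed set}

\begin{lemma}[Covering lemma]\label{lem:cover}
Let $\cS\subseteq\N^n$ be cone-closed, let $w\ge0$ and $R\ge1$, and suppose $|\cS_{\le w}|\le R$. Then there are a set $U\subseteq\cS_{\le w}$ and sets $V_{\bu}\subseteq[n]$ for $\bu\in U$ such that
\[
        \cS\subseteq\bigcup_{\bu\in U}\bigl(\bu+\N^{V_{\bu}}\bigr)
        \qquad\text{and}\qquad
        \binom{|V_{\bu}|+w}{w}\le R\quad\text{for all }\bu\in U .
\]
\end{lemma}

\begin{proof}
If $w=0$, take $U=\cS_{\le0}$ and $V_{\mathbf 0}=[n]$. Otherwise let $\nu$ be least with $\binom{\nu+w}{w}>R$. It suffices to prove the following claim for all $n,\nu,w\ge0$: if $|\cS_{\le w}|<\binom{\nu+w}{w}$, then $\cS$ has a cover with $U\subseteq\cS_{\le w}$ and all $|V_{\bu}|<\nu$.

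We use induction on $n+w$. If $\nu=0$ or $w=0$, the hypothesis says that $\cS_{\le w}$ is empty, so $\cS$ is empty. Let $\nu,w\ge1$. If $n=0$, take $U=\cS$ and $V_{\mathbf 0}=\emptyset$. For $n\ge1$, let $\mathbf 1_n$ be the last unit vector, and put
\[
        \cS'=\{\be\in\cS:e_n=0\}\subseteq\N^{n-1},
        \qquad
        \cS''=\{\be\in\N^n:\be+\mathbf 1_n\in\cS\}.
\]
Both sets are cone-closed, and
\[
        |\cS'_{\le w}|+|\cS''_{\le w-1}|=|\cS_{\le w}|
        <\binom{\nu-1+w}{w}+\binom{\nu+w-1}{w-1}.
\]

Suppose first that $|\cS'_{\le w}|<\binom{\nu-1+w}{w}$. By induction, $\cS'$ has a cover with all $|V_{\bu}|<\nu-1$. Add the index $n$ to every $V_{\bu}$. The result covers $\cS$, because setting the last coordinate to zero maps $\cS$ into $\cS'$.

Otherwise $|\cS''_{\le w-1}|<\binom{\nu+w-1}{w-1}$. Cover $\cS''$ by induction with parameters $(n,\nu,w-1)$, and translate this cover by $\mathbf 1_n$. Cover $\cS'$ by induction with parameters $(n-1,\nu,w)$. Together these cover $\cS$. Their apexes lie in $\cS_{\le w}$, and the apexes of the two covers differ in the last coordinate.
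\end{proof}

\subsection{Euler operators}

Fix a coordinate system $\bl$ and a regular point $\bp$. Let $\bar\ell_m$ be the linear part of $\ell_m$. Let $\partial_{\ell_m}$ be the constant derivation that sends $\ell_m$ to $1$ and the other forms to $0$. Define
\[
        E_m=\ell_m\,\partial_{\ell_m},\qquad D_m=\bar\ell_m(\bp)\,\partial_{\ell_m}.
\]
The $E_m$ are commuting affine vector fields with $E_m\bl^{\bm\gamma}=\gamma_m\bl^{\bm\gamma}$. Since $\bp$ is regular, the $D_m$ form a basis of the constant derivations. The next lemma holds for every polynomial, whether or not it is sparse in $\bl$.

\begin{lemma}[Action on initial forms]\label{lem:transfer}
Let $G\in\K[\bx]$ and $P\in\K[\bm\xi]$ be nonzero. If $P^{\tp}(\bD)\inn_{\bp}(G)\ne0$, then $P(\bE)G\ne0$ and
\[
        \inn_{\bp}\bigl(P(\bE)G\bigr)=P^{\tp}(\bD)\inn_{\bp}(G).
\]
\end{lemma}

\begin{proof}
Put $\bar E_m=\bar\ell_m\partial_{\ell_m}$. This operator preserves each homogeneous degree, and $E_m-\bar E_m$ lowers it by one. So $P(\bE)G$ has degree at most $\deg G$, and its part of degree $\deg G$ is $H=P(\bar\bE)G^{\tp}$.

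Now substitute $\bx=\bp+\by$. Then $\bar E_m=D_m+\bar\ell_m(\by)\partial_{\ell_m}$. The first term lowers the degree in $\by$ by one, and the second preserves it. Let $\mu=\deg\inn_{\bp}(G)$. It follows that $H(\bp+\by)$ has no terms of degree below $\mu-\deg P$, and that its part of this degree is $P^{\tp}(\bD)\inn_{\bp}(G)$. By hypothesis that part is nonzero. Hence $H=(P(\bE)G)^{\tp}$, and $\low_{\bp}(H)$ is as claimed.
\end{proof}

The Euler operators of another coordinate system destroy sparsity in $\bl$. The following notion records what survives.

\begin{definition}
A polynomial $G$ is \emph{$(s,w)$-clustered in $\bl$} if there is a set $\Sigma\subseteq\N^n$ with $|\Sigma|\le s$ such that every monomial $\bl^{\bm\gamma}$ in the expansion of $G$ in $\bl$ satisfies
\[
        \bm\gamma=\bm\alpha+\bm\beta-\bm\beta'
        \qquad\text{for some }\bm\alpha\in\Sigma\text{ and }\bm\beta,\bm\beta'\in\N^n\text{ with }|\bm\beta|,|\bm\beta'|\le w .
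\]
\end{definition}

Thus $(s,0)$-clustered means $s$-sparse in $\bl$.

\begin{lemma}\label{lem:cluster}
Let $G$ be $(s,w)$-clustered in $\bl$.
\begin{enumerate}
\item[(i)] Any linear combination of products of at most $a$ affine vector fields maps $G$ to a polynomial that is $(s,w+a)$-clustered in $\bl$.
\item[(ii)] For $V\subseteq[n]$, the polynomials $\bE^{\be}G$ with $\be\in\N^V$ span a space of dimension at most $s\binom{|V|+w}{w}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
An affine vector field is a linear combination of the operators $\partial_{\ell_m}$ and $\ell_{m'}\partial_{\ell_m}$. Each of these subtracts one unit vector from an exponent and adds at most one. This proves (i), with the same set $\Sigma$.

For (ii), the restriction of $\bm\gamma$ to $V$ takes at most $s\binom{|V|+w}{w}^2$ values on the monomials of $G$. Split $G$ into pieces according to this restriction. Each $E_m$ with $m\in V$ acts on each piece as a scalar, so the pieces span a space containing all the $\bE^{\be}G$.
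\end{proof}

\subsection{Structural lemma}

We can now remove one summand. The bound in the next lemma depends on $w$ only through $h_T(w)$.

\begin{lemma}\label{lem:kill}
Let $G$ be $(s,w)$-clustered in $\bl$, and let $T\ne0$ be any polynomial. Suppose that
\[
        h_T(w)\le R\qquad\text{and}\qquad h_T(a)>sR^3 .
\]
Then there is a nonzero $P$ of degree at most $a$ with $P(\bE)G=0$ and $P^{\tp}(\bD)T\ne0$.
\end{lemma}

\begin{proof}
Take the cone-closed set $\cS$ of Lemma~\ref{lem:basis} for $T$ and $\bD$. Since $|\cS_{\le w}|\le R$, Lemma~\ref{lem:cover} covers $\cS$ by at most $R$ cones $\bu+\N^{V_{\bu}}$ with $\binom{|V_{\bu}|+w}{w}\le R$.

On one cone, the polynomials $\bE^{\bu+\be}G=\bE^{\bu}(\bE^{\be}G)$ span a space of dimension at most $sR^2$, by Lemma~\ref{lem:cluster}(ii). So the polynomials $\bE^{\be}G$ with $\be\in\cS$ span a space of dimension at most $sR^3$.

On the other hand, $|\cS_{\le a}|>sR^3$. Hence some nonzero $P$ with all exponents in $\cS_{\le a}$ satisfies $P(\bE)G=0$. The polynomial $P^{\tp}$ is also nonzero with exponents in $\cS$. Since the $\bD^{\be}T$ with $\be\in\cS$ are independent, $P^{\tp}(\bD)T\ne0$.
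\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structural}]
We construct polynomials $F^{(j)}\ne0$ and integers $w_j\ge0$ that satisfy the following invariant, where $T_j=\inn_{\bp}(F^{(j)})$:
\begin{enumerate}
\item[(a)] $F^{(j)}=\sum_{i=j+1}^k G_i^{(j)}$, where $G_i^{(j)}$ is $(s,w_j)$-clustered in $\bl^{(i)}$;
\item[(b)] $h_{T_j}(w_j)\le R_j$.
\end{enumerate}
For $j=0$, take $F^{(0)}=F$ and $w_0=0$. Whenever the invariant holds we have $j<k$, because $F^{(j)}\ne0$.

If $h_{T_j}(\infty)\le sR_j^3$, stop and set $m=j$. Then $h_{T_m}(\infty)\le R_{j+1}\le R_k$, as required.

Otherwise, let $a$ be least with $h_{T_j}(a)>sR_j^3$. We have $a\ge1$, so Lemma~\ref{lem:growth}(i) gives
\begin{equation}\label{eq:threshold}
        h_{T_j}(a)\le(n+1)sR_j^3\le R_{j+1}\le R_k .
\end{equation}
Let $\bE$ and $\bD$ be the operators of the system $\bl^{(j+1)}$. Apply Lemma~\ref{lem:kill} to $G^{(j)}_{j+1}$ and $T_j$. We get $P$ of degree at most $a$ with $P(\bE)G^{(j)}_{j+1}=0$ and $P^{\tp}(\bD)T_j\ne0$. Define
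\[
        F^{(j+1)}=P(\bE)F^{(j)},\qquad Q_{j+1}=P^{\tp}(\bD),\qquad w_{j+1}=w_j+a .
\]
By Lemma~\ref{lem:transfer}, $F^{(j+1)}\ne0$ and $T_{j+1}=Q_{j+1}T_j$. By \eqref{eq:threshold}, $h_{T_j}(\ord Q_{j+1})\le R_k$.

The summand with index $j+1$ has disappeared, and Lemma~\ref{lem:cluster}(i) gives (a) for the others. For (b), Lemma~\ref{lem:growth} and \eqref{eq:threshold} give
\[
        h_{T_{j+1}}(w_j+a)\le h_{T_j}(w_j)\,h_{T_j}(a)\le R_j\cdot(n+1)sR_j^3=R_{j+1}.
\]
So the invariant holds for $j+1$. It cannot hold for $j=k$, and therefore the construction stops at some $m<k$.
\end{proof}

\section{Main Algorithm and Proof of Correctness}

Let $R=R_k$, $B=nR^2+R$, and $\Gamma=\Gamma_R$. For $m\ge1$, define the polynomial map
\[
        \cG_m(z_1,t_1,\ldots,z_m,t_m)=z_1\Gamma(t_1)+\cdots+z_m\Gamma(t_m).
\]
The identity test evaluates $F$ on the image of a grid under $\cG_{k+1}$.

\begin{algorithm}[H]
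\caption{Black-box identity test for $\cC(n,s,k)$}\label{alg:main}
\begin{algorithmic}[1]
\Require $n,s,k$ and evaluation access to $F\in\cC(n,s,k)$.
\Ensure Whether $F\equiv0$.
\State Set $r\gets ks$ and $\Delta\gets knB$. Let $M$ be the least power of two exceeding $\Delta r^3$.
\State Set $\Theta\gets\{u+M^rv: u,v\in\N,\ u<M,\ v<r\}$.
\State Set $\cH(n,s,k)\gets\cG_{k+1}(\Theta^{2k+2})$.
\State \Return \textsc{Zero} if $F$ vanishes on $\cH(n,s,k)$, and \textsc{Nonzero} otherwise.
\end{algorithmic}
\end{algorithm}

\subsection{The generator}

Each operator in Theorem~\ref{thm:structural} costs one copy of the curve.

\begin{lemma}[Simulating a derivative]\label{lem:simulate}
Let $Q$ be an operator with constant coefficients, and let $T$ satisfy $h_T(\ord Q)\le R$. If $(QT)\circ\cG_m\ne0$, then $T\circ\cG_{m+1}\ne0$.
\end{lemma}

\begin{proof}
Since $\K$ is infinite, there is a point $\mathbf q$ in the image of $\cG_m$ with $(QT)(\mathbf q)\ne0$. Then $U=\low_{\mathbf q}(T)$ has degree $\mu\le\ord Q$. By Lemma~\ref{lem:growth}(iii), $h_U(\infty)\le R$, so $U(\Gamma(t))\ne0$ by Theorem~\ref{thm:curve}. This is the coefficient of $z^\mu$ in $T(\mathbf q+z\Gamma(t))$, which is a specialization of $T\circ\cG_{m+1}$.
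\end{proof}

\begin{proposition}\label{prop:generator}
If $F\in\cC(n,s,k)$ is nonzero, then $F^{\tp}\circ\cG_{k+1}\ne0$ and $F\circ\cG_{k+1}\ne0$.
\end{proposition}

\begin{proof}
A nonzero linear form has a derivative space of dimension $2\le R$. By Theorem~\ref{thm:curve}, none of the $kn$ linear parts vanishes identically on $\Gamma$. Choose $t_0\in\K$ such that $\bp=\Gamma(t_0)$ is regular for all $k$ systems, and take $T_0,\ldots,T_m$ from Theorem~\ref{thm:structural}.

Theorem~\ref{thm:curve} gives $T_m\circ\cG_1\ne0$. Applying Lemma~\ref{lem:simulate} $m$ times gives $T_0\circ\cG_{m+1}\ne0$. Since $m+1\le k$, also $T_0\circ\cG_k\ne0$.

The polynomial $T_0\circ\cG_k$ is a coefficient of $F^{\tp}(\bp+\varepsilon\cG_k)$, viewed as a polynomial in $\varepsilon$. The latter arises from $F^{\tp}\circ\cG_{k+1}$ by substituting $z_j\mapsto\varepsilon z_j$ for $j\le k$ and $(z_{k+1},t_{k+1})=(1,t_0)$. So $F^{\tp}\circ\cG_{k+1}\ne0$. Finally, $\cG_{k+1}$ is homogeneous of degree one in the $z_j$. Hence $F^{\tp}\circ\cG_{k+1}$ is the part of $F\circ\cG_{k+1}$ of degree $\deg F$ in these variables.
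\end{proof}

\subsection{From the generator to a hitting set}

An ordinary grid would have side length proportional to $\deg F$. The following lemma avoids this. Its proof is in Appendix~\ref{app}.

\begin{lemma}[A grid for all exponents]\label{lem:grid}
Let $r,\Delta\ge1$, and let $M>\Delta r^3$ be a power of two. Let $p_1,p_2,\ldots$ be finitely many nonzero polynomials in one variable over a field of characteristic zero, with degrees summing to at most $\Delta$. Then no nonzero linear combination of at most $r$ products $\prod_ip_i^{\alpha_i}$, with $\alpha_i\in\N$, vanishes on $\Theta=\{u+M^rv:u,v\in\N,\ u<M,\ v<r\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F\in\cC(n,s,k)$ be nonzero. By Proposition~\ref{prop:generator}, $F\circ\cG_{k+1}\ne0$. This polynomial is a linear combination of at most $r=ks$ products of powers of the $kn$ polynomials $\ell^{(i)}_m\circ\cG_{k+1}$. Each of these has degree at most $B$ in each variable.

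Apply Lemma~\ref{lem:grid} to the first variable, over the field of rational functions in the others. It gives a value in $\Theta$ that keeps the polynomial nonzero. After we drop the products that have become zero, the result has the same shape. Repeating this for all $2k+2$ variables gives a point of $\cH(n,s,k)$ at which $F$ is nonzero. So Algorithm~\ref{alg:main} is correct.

Since $n,s,k\le R$, the numbers $B$, $M$, and $|\Theta|$ are all $R^{O(1)}$. So are the bit-sizes of the elements of $\Theta$ and of the coefficients of $\Gamma$. Thus $\cH(n,s,k)$ can be computed in time $R^{O(k)}\le(2ns)^{O(k4^k)}$.
\end{proof}

Corollary~\ref{cor:two} follows, because the difference of two members of $\cC(n,s,1)$ lies in $\cC(n,s,2)$.

\subsection{Verifying an affine equivalence}

With exponents in binary, the values on the hitting set can have exponentially many bits. So we first reduce to polynomial degree.

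\begin{proof}[Proof of Theorem~\ref{thm:verify}]
Put $\bl=A\bx+\bb$, and let $s$ bound both sparsities. Let $L_1,\ldots,L_m$, with $m\le2n$, list the variables together with those $\ell_i$ that are not scalar multiples of a variable. These forms are pairwise nonproportional. We can write $\ell_i=\kappa_iL_{\pi(i)}$ with $\kappa_i\in\Q\setminus\{0\}$ and $\pi$ injective. Each of the $r\le2s$ terms of $f(\bl)-g(\bx)$ is then a constant times a product $\mathbf L^{\bm\alpha}$ with $\bm\alpha\in\N^m$. Call two terms \emph{close} if their exponent vectors differ by at most $mr^2$ in every coordinate.

We claim that the terms $P_1,\ldots,P_\rho$ of any minimal linear dependence are pairwise close. The first $\rho-1$ of them are independent. By the generalized Wronskian criterion \cite{BD10}, there are multi-indices with $|\be_i|<i$ such that $\det(\partial^{\be_i}P_j)_{i,j<\rho}\ne0$. Let $W_j$ be the minor of the $(\rho-1)\times\rho$ matrix $(\partial^{\be_i}P_j)$ that omits column $j$. All coefficients of a minimal dependence are nonzero, so the $W_j$ are nonzero scalar multiples of each other. With $\sigma=\sum_i|\be_i|\le r^2$, the product rule gives
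\[
        W_j=\frac{P_1\cdots P_\rho}{P_j}\cdot\frac{N_j}{(L_1\cdots L_m)^{\sigma}}
\]
for a polynomial $N_j$ of degree at most $m\sigma$. Hence $P_j/P_{j'}$ is a constant times $N_j/N_{j'}$. Comparing the multiplicities of each $L_i$ proves the claim.

Group the terms into the connected components of the closeness relation. Minimal dependences span all dependences. So $f(\bl)-g(\bx)$ is zero if and only if the sum over every group is zero. If some group has terms from only one of $f$ and $g$, its sum is nonzero and we reject.

For any other group, let $\bm\mu$ be the coordinatewise minimum of its exponent vectors. Dividing its sum by $\mathbf L^{\bm\mu}$ gives
\[
        \Lambda\,\tilde f(\bl)-\tilde g(\bx),\qquad \Lambda=\prod_i\kappa_i^{\mu_{\pi(i)}} .
\]
Here $\tilde f$ and $\tilde g$ are nonzero and $s$-sparse, their coefficients are input coefficients, and their individual degrees are at most $mr^3$. We can therefore evaluate $\tilde f(\bl)$ and $\tilde g$ on $\cH(n,s,2)$ in polynomial time, and both evaluation vectors are nonzero. By Theorem~\ref{thm:main}, the sum over the group is zero if and only if the second vector is $\Lambda$ times the first.

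Reject unless the second vector is $\lambda$ times the first for some $\lambda\in\Q$. It remains to test whether $\Lambda=\lambda$. Factor refinement \cite{BDS93} writes $\lambda$ and all the $\kappa_i$, up to sign, as products of integer powers of pairwise coprime integers, in polynomial time. We then compare signs and exponents.
\end{proof}

\subsection{Black-box shift equivalence}

We follow the descent of \cite{DOS14}. It needs a hitting set for top homogeneous parts, which Proposition~\ref{prop:generator} supplies.

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Let $\cC'=\cC(n,(n+1)s,2k)$. Take the generator of Proposition~\ref{prop:generator} for $\cC'$, and let $B'$ be the degree of its curve. Let $\cH'$ be the image of the grid $\{0,\ldots,dB'\}^{4k+2}$, a set of size $\poly(n,s,d)$. It hits $\Phi^{\tp}$ for every nonzero $\Phi\in\cC'$ of degree at most $d$. So, for such $\Phi$,
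\begin{equation}\label{eq:degree}
        \deg\Phi<i\iff\deg_\tau\Phi(\tau\mathbf q)<i\ \text{ for all }\mathbf q\in\cH' .
\end{equation}

Put $S_i=\{\ba\in\K^n:\deg(F(\bx+\ba)-G(\bx))<i\}$. Then $\K^n=S_{d+1}\supseteq\cdots\supseteq S_0$, and we want $S_0$. Suppose we know some $\ba\in S_{i+1}$. Write $F_{\ba}=F(\bx+\ba)$ and $\partial_{\bv}=\sum_mv_m\partial_{x_m}$. Taylor's formula gives
\[
        F(\bx+\ba+\bv)-G=\Phi_{\bv}+\sum_{j\ge2}\frac{\partial_{\bv}^jF_{\ba}}{j!},
        \qquad\text{where}\quad
        \Phi_{\bv}=(F_{\ba}-G)+\partial_{\bv}F_{\ba}.
\]
Recall that $\deg(F_{\ba}-G)\le i$. If $\deg\partial_{\bv}F_{\ba}>i$, then both $\Phi_{\bv}$ and the left side have degree greater than $i$. Otherwise the sum over $j\ge2$ has degree less than $i$. In both cases, $\ba+\bv\in S_i$ if and only if $\deg\Phi_{\bv}<i$.

Applying $1+\partial_{\bv}$ multiplies the sparsity in any coordinate system by at most $n+1$. Hence $\Phi_{\bv}\in\cC'$. By \eqref{eq:degree}, the condition $\deg\Phi_{\bv}<i$ is a system of $\poly(n,s,d)$ linear equations in $\bv$. Its coefficients come from values of $F$, $G$, and the first derivatives of $F$, and are found by univariate interpolation. Solving the system yields $S_i$. We do this for $i=d,\ldots,0$, and stop if some $S_i$ is empty.
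\end{proof}

\section{Conclusion and Open Problems}

In characteristic zero, a sum of constantly many polynomials, each sparse in its own unknown affine coordinates, has a hitting set whose size is polynomial in the number of variables and the sparsity. The proof removes each summand at the first order where the derivative space becomes large. At that order the space still has polynomial dimension, and this bounds both the cost of the derivative and its effect on the other summands.

Our exponent is exponential in $k$. An exponent polynomial in $k$ would give quasipolynomial hitting sets for polylogarithmically many summands. By Remark~\ref{rem:depth3}, an exponent independent of $k$ would derandomize PIT for all depth-three circuits.

We also do not know whether the dependence on $d$ in Theorem~\ref{thm:set} can be made polylogarithmic. Finally, our proof uses ordinary derivatives, logarithms, and Wronskians, and it leaves positive characteristic open.

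\begin{thebibliography}{BLMSSS26}

\bibitem[AF22]{AF22} R.~Andrews and M.~A. Forbes. Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals. In \emph{STOC}, 2022.

\bibitem[AS06]{AS06} M.~Agrawal and N.~Saxena. Equivalence of $\mathbb F$-algebras and cubic forms. In \emph{STACS}, 2006.

\bibitem[BD10]{BD10} A.~Bostan and P.~Dumas. Wronskians and linear independence. \emph{Amer. Math. Monthly}, 117, 2010.

\bibitem[BDDJ26]{BDDJ26} M.~Bl\"aser, P.~Dutta, S.~Dutta, and G.~Jindal. Deterministic shift equivalence testing for sparse polynomials. arXiv:2610.27168, 2026.

\bibitem[BDS93]{BDS93} E.~Bach, J.~Driscoll, and J.~Shallit. Factor refinement. \emph{J. Algorithms}, 15, 1993.

\bibitem[BDSS24]{BDSS24} O.~Baraskar, A.~Dewan, C.~Saha, and P.~Sinha. NP-hardness of testing equivalence to sparse polynomials and to constant-support polynomials. In \emph{ICALP}, 2024.

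\bibitem[BG21]{BG21} V.~Bhargava and S.~Ghosh. Improved hitting set for orbit of ROABPs. ECCC TR21-062, 2021.

\bibitem[BLMSSS26]{BLMSSS26} S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri, and A.~K. Sinhababu. Hitting sets from derivations: Waring rank and noncommutative ABPs. arXiv:2609.34436, 2026.

\bibitem[BM86]{BM86} W.~D. Brownawell and D.~W. Masser. Vanishing sums in function fields. \emph{Math. Proc. Cambridge Philos. Soc.}, 100, 1986.

\bibitem[DOS14]{DOS14} Z.~Dvir, R.~Oliveira, and A.~Shpilka. Testing equivalence of polynomials under shifts. In \emph{ICALP}, 2014.

\bibitem[FGS18]{FGS18} M.~A. Forbes, S.~Ghosh, and N.~Saxena. Towards blackbox identity testing of log-variate circuits. In \emph{ICALP}, 2018.

\bibitem[For15]{For15} M.~A. Forbes. Deterministic divisibility testing via shifted partial derivatives. In \emph{FOCS}, 2015.

\bibitem[GKST17]{GKST17} R.~Gurjar, A.~Korwar, N.~Saxena, and T.~Thierauf. Deterministic identity testing for sum of read-once oblivious arithmetic branching programs. \emph{Comput. Complexity}, 26, 2017.

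\bibitem[KPT15]{KPT15} P.~Koiran, N.~Portier, and S.~Tavenas. A Wronskian approach to the real $\tau$-conjecture. \emph{J. Symbolic Comput.}, 68, 2015.

\bibitem[LST21]{LST21} N.~Limaye, S.~Srinivasan, and S.~Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. In \emph{FOCS}, 2021.

\bibitem[MS21]{MS21} D.~Medini and A.~Shpilka. Hitting sets and reconstruction for dense orbits in $\mathrm{VP}_e$ and $\Sigma\Pi\Sigma$ circuits. In \emph{CCC}, 2021.

\bibitem[Rob00]{Rob00} A.~M. Robert. \emph{A Course in $p$-adic Analysis}. Springer, 2000.

\bibitem[Sau72]{Sau72} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13, 1972.

\bibitem[SS12]{SS12} N.~Saxena and C.~Seshadhri. Blackbox identity testing for bounded top-fanin depth-3 circuits: the field doesn't matter. \emph{SIAM J. Comput.}, 41, 2012.

\bibitem[ST21]{ST21} C.~Saha and B.~Thankey. Hitting sets for orbits of circuit classes and polynomial families. In \emph{APPROX/RANDOM}, 2021.

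\end{thebibliography}

\appendix
\section{Missing Proofs}\label{app}

We write $\Wr$ for the Wronskian in one variable. In characteristic zero, the Wronskian of linearly independent power series is nonzero \cite{BD10}.

\begin{proof}[Proof of Theorem~\ref{thm:curve}, following \cite{BLMSSS26}]
Put $\lambda_i=\log(1+it)\in\Q[[t]]$. Analytic continuation around $-1/i$ adds $2\pi\sqrt{-1}$ to $\lambda_i$ and fixes the others. So a rational polynomial relation among the $\lambda_i$ would vanish on a translate of $(2\pi\sqrt{-1}\,\mathbb Z)^n$, and must be zero. Expanding coefficients in a $\Q$-basis of $\K$ shows that the $\lambda_i$ are algebraically independent over $\K$ as well.

Let $Y$ be a column vector whose $\rho\le R$ entries form a basis of the derivatives of $T$, with first entry $T$. Then $\partial_{x_i}Y=N_iY$ for commuting nilpotent constant matrices $N_i$. Hence $Y(\bx)=\exp(\sum_ix_iN_i)Y(\mathbf 0)$. The vector $Z=Y(\lambda_1,\ldots,\lambda_n)$ has independent entries and satisfies $Z'=\sum_i\frac{i}{1+it}N_iZ$.

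Put $q=\prod_i(1+it)$. By induction, $Z^{(j)}=q^{-j}C_jZ$, where $C_j$ is a polynomial in $t$ and the $N_i$, of degree at most $j(n-1)$ in $t$. The matrix $\exp(\sum_i\lambda_iN_i)$ commutes with every $C_j$ and has determinant one. Therefore
\[
        0\ne\det\bigl(Z,Z',\ldots,Z^{(\rho-1)}\bigr)
        =q^{-\binom\rho2}\det\bigl(C_0Y(\mathbf 0),\ldots,C_{\rho-1}Y(\mathbf 0)\bigr).
\]
The right side vanishes at $t=0$ to order at most $(n-1)\binom\rho2$. If $T(\lambda_1,\ldots,\lambda_n)$ vanishes to order $\mu$, then the first row on the left vanishes to order at least $\mu-\rho+1$. Thus $\mu\le(n-1)\binom\rho2+\rho-1\le B$. Since $T(\Gamma_R(t))\equiv T(\lambda_1,\ldots,\lambda_n)\pmod{t^{B+1}}$, the theorem follows.
\end{proof}

For Lemma~\ref{lem:grid}, we work in $\mathbb C_2$, the completion of an algebraic closure of $\Q_2$, with $|2|=1/2$. Radii are integer powers of two, and zeros are counted with multiplicity. We use two standard facts \cite[Chapter 6]{Rob00}. A nonzero series $\sum_ia_i(t-u)^i$ converging on $|t-u|\le\sigma$ has exactly $N$ zeros there, where $N$ is the largest index maximizing $|a_i|\sigma^i$. If it has no zeros there, its reciprocal also converges on that disc.

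\begin{lemma}[A $2$-adic Rolle lemma]\label{lem:rolle}
Let $z\ge1$, and let $M\ge z+1$ be a power of two. Let $\phi\ne0$ be a series converging on $|t-u|\le M\sigma$, with at least $z+1$ zeros in $|t-u|\le\sigma$. Then $\phi'$ has at least $z$ zeros in $|t-u|\le M\sigma$.
\end{lemma}

\begin{proof}
Write $\phi=\sum_ia_i(t-u)^i$. Some $N\ge z+1$ maximizes $|a_i|\sigma^i$. For $1\le i\le z$, we have $M^{N-i}\ge(z+1)^{N-z}\ge N$. Since $|N|\ge1/N$ and $|i|\le1$,
\[
        |Na_N|(M\sigma)^N\ge\frac{M^{N-i}}{N}\,|a_i|(M\sigma)^i\ge|ia_i|(M\sigma)^i .
\]
So the largest $i$ maximizing $|ia_i|(M\sigma)^{i-1}$ is at least $z+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
The coefficients involved generate a finitely generated extension of $\Q$, which we embed in $\mathbb C_2$. Write the combination as $G=\sum_{j=1}^\rho c_jP_j$, where $\rho\le r$, the products $P_j$ are independent, and $c_\rho\ne0$. Put
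\[
        W_j=\Wr(P_1,\ldots,P_j),\qquad G_j=\Wr(P_1,\ldots,P_j,G),
\]
with $W_0=1$ and $G_0=G$. All the $W_j$ are nonzero, as are the $G_j$ with $j<\rho$. Moreover, $G_{\rho-1}=c_\rho W_\rho$, and Jacobi's identity for Wronskians reads
\begin{equation}\label{eq:jacobi}
        \left(\frac{G_{j-1}}{W_j}\right)'=\frac{G_jW_{j-1}}{W_j^2}.
\end{equation}

Let $q=\prod_ip_i$. The $m$th derivative of $P_j$ equals $P_jq^{-m}$ times a polynomial of degree at most $m\Delta$. Hence $W_j=P_1\cdots P_j\,q^{-\binom j2}N_j$ for a polynomial $N_j$ of degree at most $\Delta\binom j2$. So $W_1\cdots W_\rho$ has at most $\Delta\bigl(1+\binom{\rho+1}{3}\bigr)\le\Delta r^3<M$ distinct zeros. The $M$ discs $|t-u|\le1/M$, for $u=0,\ldots,M-1$, are disjoint. Fix $u$ such that its disc contains no zero of any $W_j$.

Suppose that $G$ vanishes on $\Theta$. We show by induction, for $0\le j<\rho$, that $G_j$ has at least $\rho-j$ zeros in $|t-u|\le M^{j-r}$. For $j=0$, take the points $u+M^rv$. For the inductive step, $G_{j-1}/W_j$ converges on $|t-u|\le1/M$ and has the same zeros there as $G_{j-1}$. Apply Lemma~\ref{lem:rolle} with $z=\rho-j$ and $\sigma=M^{j-1-r}$. By \eqref{eq:jacobi}, the resulting zeros are zeros of $G_j$.

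For $j=\rho-1$, this gives a zero of $W_\rho$ in $|t-u|\le1/M$, contradicting the choice of $u$.
\end{proof}

\end{document}
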